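# Asymptotic Stability of Solitary Magma Waves of Arbitrary Amplitude in the Energy Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melt rising through partially molten rock, and buoyant fluid rising through a viscous conduit, both organize into solitary waves. The governing equation has no known Hamiltonian structure at the physical exponents. Simpson and Weinstein proved that its solitary waves are asymptotically stable when their amplitude is small and the perturbation decays exponentially ahead of them.

We remove both restrictions. For all exponents $n\ge2$, $0\le m\le1$, the solitary wave of every speed $c>n$ is orbitally and asymptotically stable under all small $H^1$ perturbations. The rate of convergence is controlled by the right tail of the data. No numerical computation is used.

## 1. Introduction

Large solitary waves are robust in experiments and simulations of viscous two-phase flow, but the stability theory has been confined to the Korteweg–de Vries (KdV) limit. This paper treats the whole solitary wave branch.

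### 1.1 Magma and Viscous Conduits

We study
$$\phi_t+(\phi^n)_x-\big[\phi^n(\phi^{-m}\phi_t)_x\big]_x=0,\qquad \phi\to1\ \text{ as }|x|\to\infty. \tag{1.1}$$
In models of magma migration [2, 3], $\phi$ is the porosity, $\phi^n$ the permeability and $\phi^{-m}$ the bulk viscosity. The physical range is $0\le m\le1$ together with $2\le n\le3$ [1], or more broadly $2\le n\le5$ [6]. The case $(n,m)=(2,1)$ is the conduit equation [4], whose large amplitude waves are studied experimentally and numerically in [5]. We write $\phi_c(x-ct)$ for the even solitary wave of speed $c>n$.

### 1.2 Stability of Solitary Waves

Well-posedness was studied in [7], and orbital stability in the Hamiltonian case $n+m=0$ in [8]. For general exponents, Simpson and Weinstein [1] used the weighted space method of [9, 10]. They found $c_\star>n$ such that waves of speed $c\le c_\star$ are asymptotically stable under perturbations $v_0$ with both $v_0$ and $e^{\alpha x}v_0$ small in $H^1$. Outside the Hamiltonian case, larger speeds were left to numerical evaluation of the Evans function. Weakening the exponential decay was posed as an open problem. We know of no later work that removes either restriction.

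Several of our tools are borrowed.

- The multiplier in (3.4) adapts the one used by Martel and by Martel and Merle for the dual linearized generalized KdV equation [11, 12].
- Applying a Darboux type transformation before a virial estimate is familiar from [17].
- The splitting of the perturbation in Section 5 is due to Mizumachi [14]; see also [15].
- The monotonicity argument behind the wave follows [13].

The main new step is the exclusion of imaginary eigenvalues at every amplitude without a Hamiltonian structure.

### 1.3 Main Results and Outline

**Theorem 1.1.** *Assume either*

- **(H1)** *$n\ge2$, $0\le m\le1$ and $c_0>n$, or*
- **(H2)** *$n>1$, $m\in\mathbb R$ and $n<c_0\le c_\star$.*

*Fix $c_1\in(n,c_0)$. There are $\epsilon_*,K,\kappa,\kappa',\alpha>0$ with the following property. If $\epsilon=\|v_0\|_{H^1}\le\epsilon_*$, the solution of (1.1) with data $\phi_{c_0}+v_0$ exists for all $t\ge0$. Moreover, there are a speed $c_\infty$ and a $C^1$ function $\xi(t)$, $\xi(0)=0$, such that $\tilde v(y,t)=\phi(y+\xi(t),t)-\phi_{c_\infty}(y)$ satisfies:*

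**(a)** $\|\tilde v(t)\|_{H^1}+|c_\infty-c_0|\le K\epsilon$ *for all $t\ge0$.*

**(b)** $\|\phi(\cdot,t)-\phi_{c_\infty}(\cdot-\xi(t))\|_{H^1(x>c_1t)}\to0$ *as $t\to\infty$.*

**(c)** *With $\Theta(t)=\epsilon e^{-\kappa t}+\|v_0\|_{H^1(x>\kappa t)}$, for all $D\ge0$,*
$$\|\tilde v(t)\|_{H^1(y>-D)}\le Ke^{\alpha D}\Theta(t),\qquad|\dot\xi(t)-c_\infty|\le K\Theta(t).$$

**(d)** *If also $e^{\alpha x}v_0\in H^1$, then for some $\xi_\infty$,*
$$\|e^{\alpha y}\tilde v(t)\|_{H^1}+|\xi(t)-c_\infty t-\xi_\infty|\le Ke^{-\kappa't}\big(\epsilon+\|e^{\alpha x}v_0\|_{H^1}\big).$$

Under (H2), parts (a) and (d) recover the main theorem of [1]. Part (c) gives algebraic rates for algebraically decaying data.

The proof is organized as follows.

**(I)** Section 2 reformulates and linearizes the equation.

**(II)** Section 3 shows, by reversibility, that a nonzero imaginary eigenvalue yields a localized solution of either the eigenvalue problem or its adjoint. Integral identities exclude both. Continuation in $c$ then gives spectral stability.

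**(III)** Section 4 deduces decay of the linear flow.

**(IV)** Sections 5 and 6 treat the nonlinear problem.

Inequalities for the wave profile are proved in the Appendices.

### 1.4 Notation

$K$ is a generic constant and $N=n+m$. We set $\|u\|_{H^k_\alpha}=\|e^{\alpha y}u\|_{H^k}$ and $\|u\|_{\rm loc}=\|\operatorname{sech}(\alpha y)u\|_{H^1}$. On functions of $y$, a prime denotes $d/dy$.

## 2. Preliminaries

### 2.1 The Equation in Weighted Spaces

In the variable $\psi=\int_1^\phi t^{-m}dt$, equation (1.1) reads
$$\psi_t=\mathcal P(\psi):=-H_\phi^{-1}\partial_x(\phi^n),\qquad H_\phi=\phi^m-\partial_x\phi^n\partial_x. \tag{2.1}$$
Let $\mathcal U$ be the convex set where $\|\psi\|_{H^1}\le M$ and $M^{-1}\le\phi\le M$. Here $M$ is large enough that $\mathcal U$ contains neighborhoods of $0$ and of the waves considered. On $\mathcal U$, differences of $\phi$'s and of $\psi$'s are comparable in all the norms of Theorem 1.1, so we work with $\psi$.

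**Lemma 2.1.** *$\mathcal P:\mathcal U\to H^2$ is smooth and bounded. There is $\alpha_0>0$ such that, for $\psi\in\mathcal U$ and positive weights with $|\chi_i'|+|\chi_i''|\le\alpha_0\chi_i$,*
$$\|\chi_1D\mathcal P(\psi)u\|_{H^2}\le K\|\chi_1u\|_{H^1},$$
$$\|\chi_1\chi_2D^2\mathcal P(\psi)[u_1,u_2]\|_{H^2}\le K\|\chi_1u_1\|_{H^1}\|\chi_2u_2\|_{H^1}.$$

*Proof.* The quadratic form of $\chi H_\phi\chi^{-1}$ is $\int\phi^nu_x^2+(\phi^m-\phi^n\chi'^2/\chi^2)u^2$. It is coercive when $\chi'/\chi$ is small. So the inverse maps $L^2$ to $H^1$, and the equation upgrades this to $H^2$. Differentiating (2.1) gives
$$H_\phi\,D\mathcal P(\psi)u=\partial_x\big[n\phi^{N-1}u(\mathcal P_x-1)\big]-m\phi^{2m-1}u\mathcal P.$$
Since $H^1$ is an algebra, the first bound follows. One more differentiation gives the second. ∎

Thus (2.1) is an ordinary differential equation in $H^1$, and solutions persist while they remain in $\mathcal U$. Put
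$$g=\int_1^\phi t^{-N}dt,\qquad G=\int_1^\phi g,\qquad\mathfrak e[\psi]=\tfrac12\psi_x^2+G,\qquad Q=\phi^n(1-\psi_{xt})-1.$$
Then $\phi_t+Q_x=0$ and
$$\mathfrak e_t+(Qg+g-\psi)_x=0. \tag{2.2}$$
Hence $\mathcal N[\psi]=\int\mathfrak e[\psi]\,dx$ is conserved. For small $\psi$ it is comparable to $\|\psi\|_{H^1}^2$, so small solutions are global and stay small.

### 2.2 Solitary Waves

Write $\Phi=\phi_c$, and let $\Psi=\Psi_c$ be the corresponding $\psi$. Set
$$\sigma=\Phi^m,\quad\rho=\Phi^{-n},\quad\Omega=\Phi-1,\quad\tau=\Omega/\Phi,\quad a=-\Psi',\quad\mu=a/\Omega,$$
$$F_1=\int_1^\Phi(t-1)t^{-N}dt,\qquad F_2=\int_1^\Phi(1-t^{-n})t^{-m}dt.$$
The profile satisfies
$$\Psi''=f(\Phi):=\rho\Omega-\frac{1-\rho}c,\qquad a^2=2F_1-\frac{2F_2}c,\qquad\Phi'=-\sigma a. \tag{2.3}$$
The ratio $\bar r=F_1/F_2$ is the $dF_2$-average of $r=\Omega/(\Phi^n-1)$. Under (H1) it decreases strictly from $1/n$ to $0$, so there is one wave for each $c>n$.

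The wave is a homoclinic orbit to a saddle, decreasing for $y>0$. With $\gamma=\sqrt{1-n/c}$, we have $\Omega\asymp e^{-\gamma|y|}$. For $\gamma_1<\gamma$, the function $\cosh(\gamma_1y)\Psi_c$ depends smoothly on $c$ in every $H^k$.

### 2.3 Linearization

Let $A_c=c\partial_y+D\mathcal P(\Psi_c)$, acting on $H^1_\alpha$ with domain $H^2_\alpha$. Linearizing the identity
$$c\psi'+\mathcal P(\psi)=cH_\phi^{-1}\partial_y\big[\phi^n(f(\phi)-\psi'')\big]$$
gives
$$A_c=cH_\Phi^{-1}\partial_y\rho^{-1}\mathcal L,\qquad\mathcal L=-\partial_y^2+V,\qquad V=\rho\sigma(1-s),\qquad s=\frac{n(\Omega+1/c)}\Phi. \tag{2.4}$$
We have $\mathcal La=0$, $A_c\Psi'=0$ and $A_c\partial_c\Psi=-\Psi'$.

Let $\mathcal N_c=\sigma g(\Phi)-\Psi''$ be the gradient of $\mathcal N$ at $\Psi_c$. Linearizing the conservation and translation invariance of $\mathcal N$ gives
$$\langle\mathcal N_c,A_cu\rangle=0,\qquad\langle\mathcal N_c,\Psi_c'\rangle=0. \tag{2.5}$$

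## 3. Spectral Properties of the Linearization

**Theorem 3.1.** *Assume (H1) or (H2). Then $\partial_c\mathcal N[\Psi_c]\ne0$ at $c_0$. For each sufficiently small $\alpha>0$ there is $\varepsilon>0$ such that $0$ is the only point of the spectrum of $A_{c_0}$ in $\operatorname{Re}\lambda\ge-\varepsilon$. Its generalized eigenspace is spanned by $\Psi'$ and $\partial_c\Psi$.*

Our starting point is the following result. The operator in [1] is $\sigma A_c\sigma^{-1}$.

**Theorem 3.2** ([1], Theorem 3.1(b) and the corollary ending Section 3.3). *Under (H2), for all sufficiently small $\alpha>0$, the only eigenvalue of $A_{c_0}$ in $L^2_\alpha$ with $\operatorname{Re}\lambda\ge0$ is $0$. Its algebraic multiplicity is two, and $\partial_c\mathcal N[\Psi_c]\neq0$ at $c_0$.*

### 3.1 Essential Spectrum and Large Eigenvalues

Let $c$ range over a compact set of speeds and take $\alpha$ small. Write $A_c=A_c^\infty+C_c$, where
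$$A_c^\infty=c\partial_y-n\partial_y(1-\partial_y^2)^{-1},\qquad C_cu=\int_0^1D^2\mathcal P(t\Psi_c)[\Psi_c,u]\,dt.$$
On $H^1_\alpha$, the symbol of $A^\infty_c$ has real part at most $-\alpha(c-n/(1-\alpha^2))\le-2\varepsilon_0<0$. Lemma 2.1 with weights $\cosh\alpha y$ and $e^{\alpha y}$ shows that $C_c$ is compact and norm continuous in $c$.

As $|\lambda|\to\infty$ in $\operatorname{Re}\lambda\ge-\varepsilon_0$, the bounded operators $(\lambda-A_c^\infty)^{-1}$ tend strongly to zero. Hence $\|(\lambda-A_c^\infty)^{-1}C_c\|\to0$, uniformly in $c$. The spectrum of $A_c$ in this half-plane therefore consists of finitely many eigenvalues of finite multiplicity in a fixed disc. Outside the disc the resolvent is uniformly bounded.

With Theorem 3.2, this proves Theorem 3.1 under (H2). **For the rest of Section 3 we assume (H1).**

### 3.2 The Zero Eigenvalue

Appendix B shows that $\partial_c\mathcal N[\Psi_c]>0$ for all $c>n$. By (2.4), $\ker A_c$ is spanned by $\Psi'$. By (2.5), $\partial_c\Psi$ is not in the range of $A_c$. So zero has algebraic multiplicity exactly two.

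### 3.3 Imaginary Eigenvalues: A Dichotomy

Let $\lambda=i\omega$ with $\omega\in\mathbb R\setminus\{0\}$. Consider the direct and adjoint systems
$$W'=\sigma u,\qquad\mathcal Lu=\lambda(\rho W-u'), \tag{3.1}$$
$$W'=\rho u,\qquad\mathcal Lu=\lambda(\sigma W-u'). \tag{3.2}$$
Call a solution *localized* if $(W,u,u')=O(e^{-\gamma_1|y|})$ for some $\gamma_1>\gamma$.

**Proposition 3.3.** *If $c\lambda$ is an eigenvalue of $A_c$, then either (3.1), or (3.2) with $-\lambda$ in place of $\lambda$, has a nonzero localized solution.*

*Proof.* By (2.4), an eigenfunction $u_1$ and $W_1=-\int_y^\infty\sigma u_1$ solve (3.1). The coefficients converge exponentially as $|y|\to\infty$. The limiting exponents $z$ solve $z(\gamma^2-z^2)=\lambda(1-z^2)$.

One exponent is $i\ell$, where $\omega=\ell(\ell^2+\gamma^2)/(\ell^2+1)$. The others are $\pm\gamma_1+i(\omega-\ell)/2$, with
$$\gamma_1^2=\gamma^2+\frac{(1-\gamma^2)\ell^2}{1+\ell^2}-\frac{(1-\gamma^2)^2\ell^2}{4(1+\ell^2)^2}>\gamma^2.$$
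By Levinson's theorem, $(W_1,u_1,u_1')$ is $O(e^{-\gamma_1y})$ at $+\infty$ and bounded at $-\infty$.

Since $\lambda$ is imaginary, $W_2(y)=\overline{W_1(-y)}$, $u_2(y)=-\overline{u_1(-y)}$ also solves (3.1). If the two solutions are proportional, they are localized.

Otherwise set
$$u=e^{-\lambda y}(W_1u_2-W_2u_1),\qquad W=\lambda^{-1}e^{-\lambda y}(u_1u_2'-u_2u_1').$$
This pair is nonzero by independence. It is localized, because at each end one factor decays and the other is bounded. Differentiating, with $u_i''=\lambda u_i'+Vu_i-\lambda\rho W_i$, gives $W'=\rho u$ and $u''+\lambda u'=Vu+\lambda\sigma W$. ∎

To exclude both alternatives we need information on the profile. Let $\mathcal D=\Omega\,d/d\Phi$ at fixed $c$, and define the functions of $\Phi$
$$q=\frac{\sigma a^2}{\rho\Omega^2},\qquad b=\frac f{\rho\Omega},\qquad p=q-b,\qquad\varpi=\frac{\sigma F_2}{c\rho\Omega^2},\qquad\Delta=p+\varpi,$$
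$$\beta=m\tau,\qquad k=\mathcal D\log F_2,\qquad k_0=\frac{n\tau\rho}{1-\rho},\qquad\theta=2k-4+(N+1)\tau.$$
From (2.3), for any function $U(\Phi)$,
$$\begin{gathered}\mu'=\rho p,\qquad\sigma'\mu=-\rho\sigma\beta q,\qquad(aU)'=-\rho\Omega\,(bU+q\,\mathcal DU),\\ k\varpi=1-b>0,\qquad s=n\tau+(1-b)k_0.\end{gathered} \tag{3.3}$$

**Lemma 3.4.** *At every point of every wave:*

1. *$p>0$ and $\beta q\le p$.*
2. $\frac43\sigma(s-1)_+^2<(3p-\beta q)(\frac p2-\frac q4+3)$.
3. *$1-\beta\le k\le2-\tau$, $\ \theta\ge0$ and $k-1-k_0\le\theta/2$.*
4. *Where $b>0$: $\ 2b\le kq$, $\ 2bp\le sq$, $\ 1-b\le s$ and $(3-(n+2)\tau)\Delta\le2s$.*

The proof is in Appendix A.

### 3.4 The Direct Problem

**Proposition 3.5.** *Every localized solution of (3.1) vanishes.*

*Proof.* Put $h=\rho W-u'$, $j=u+\mu W$ and $Z=\operatorname{Im}\bar Wu=\operatorname{Im}\bar Wj$.

*First identity.* We have
$$(W/\Omega)'=\sigma j/\Omega,\qquad au'-a'u=\Omega(\mu j'-\mu'j),\qquad(au'-a'u)'=-\lambda ah.$$
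Multiply the last equation by $\bar W/\Omega$, integrate, and take real parts. The left side is $\int(\frac12(\sigma\mu)'+\sigma\mu')|j|^2$ and the right side is $-\omega\int\mu Z'$. By (3.3),
$$\tfrac12\int\rho\sigma(3p-\beta q)|j|^2=\omega\int\rho pZ. \tag{3.4}$$

*Second identity.* With $Z_1=\operatorname{Im}\bar uu'$, system (3.1) gives
$$\mathcal LZ=\omega\operatorname{Re}\bar Wh-\sigma Z_1,\qquad Z_1'=-\omega\operatorname{Re}\bar uh.$$
For a weight $\chi$ and $\Xi=\int_0^y\sigma\chi$, integration by parts yields
$$\begin{aligned}\int(\mathcal L\chi)Z&=\omega\operatorname{Re}\int(\chi\bar W-\Xi\bar u)h\\&=\frac\omega2\int\chi\sigma|u|^2+\big[3\rho\chi+\Xi(\rho/\sigma)'-(\chi'/\sigma)'\big]|W|^2.\end{aligned} \tag{3.5}$$

The function $s$ increases with $\Phi$, and $V$ is negative somewhere because $\mathcal La=0$. So $\{s\ge1\}$ is an interval about $0$. Let $\chi$ be the $C^1$ function that equals $1$ there and solves $\mathcal L\chi=0$ outside. Outside the interval $0<V\le\gamma^2$, so $\chi\ge1$ and $|\chi'|\le\gamma\chi$. This justifies (3.5). Also $\Xi(\rho/\sigma)'\ge0$ everywhere.

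Where $s<1$ we have $n\tau<1$, hence $\Phi^n\le(1-1/n)^{-n}\le4$. Since $|a|\le\Omega$,
$$(\chi'/\sigma)'=\rho(1-s)\chi+\frac{ma}\Phi\chi'\le\rho\chi(1-n\tau+4\tau)\le2\rho\chi$$
in that region. Finally, expanding $\int\sigma|u+\mu W/2|^2\ge0$ gives
$$\int\sigma|u|^2\ge\int\rho\big(\tfrac p2-\tfrac q4\big)|W|^2.$$
Thus, with $\mathcal H=\frac p2-\frac q4+1+2\cdot\mathbf 1_{\{s\ge1\}}$, identity (3.5) implies
$$\frac{\omega^2}2\int\rho\mathcal H|W|^2\le-\omega\int\rho\sigma(s-1)_+Z.$$

*Conclusion.* Adding $\frac43$ of this inequality to (3.4),
$$\int\rho\Big[\tfrac12\sigma(3p-\beta q)|j|^2+\tfrac23\mathcal H|\omega W|^2-\big(p-\tfrac43\sigma(s-1)_+\big)\omega Z\Big]\le0.$$
Since $|Z|\le|W||j|$, the integrand is positive definite in $(j,W)$ provided
$$\tfrac43\sigma(3p-\beta q)\mathcal H>\max\big\{p,\ \tfrac43\sigma(s-1)_+\big\}^2.$$
The second entry is handled by Lemma 3.4(2). For the first, note that $q<p+1$, so $\mathcal H>(p+1)/4$. Using $\sigma\ge1+\beta$ and Lemma 3.4(1),
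$$\sigma(p+1)(3p-\beta q)\ge(p+\beta q)(3p-\beta q)\ge3p^2.$$
Hence $W=0$. ∎

### 3.5 The Adjoint Problem

**Proposition 3.6.** *Every localized solution of (3.2) vanishes.*

*Proof. Change of unknowns.* Let $E=\lambda^{-1}(au'-a'u)$, so that $E'=-a(\sigma W-u')$. With $P=F_2/c$, define
$$\tilde W=W-\frac E\Omega,\qquad h=\sigma\tilde W-u',\qquad w=\frac{\Omega\tilde W+au}P,$$
$$j=u+aw,\qquad\eta=u'+a'w+\sigma\mu j.$$
Define also the coefficients
$$h_0=\frac{\sigma(P+a^2)}\Omega+a'=\rho\Omega\Delta,\qquad d=s+\beta b,\qquad S=\frac{d+(1-\beta)\varpi}\Delta,\qquad R=S-1+\beta.$$
We have $P'=-a(\rho\Omega+a')$, $(Pw)'=(\rho\Omega+a')u$ and $\mu\eta-\mu'j=\lambda E/\Omega$. Therefore
$$w'=\frac{\sigma k}\Omega j,\qquad j'=\eta+(k-1)\sigma\mu j,\qquad h=h_0w-\eta,\qquad(\mu\eta-\mu'j)'=-\lambda\mu h. \tag{3.6}$$
Next, $\tilde W'=\rho u+\mu h$ and $\lambda h=\mathcal Lu-\sigma(au'-a'u)/\Omega$. These give
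$$h'-\lambda h=(\sigma'+\sigma^2\mu)\tilde W+\Big(\rho\sigma s-\frac{\sigma a'}\Omega\Big)u=h_0'w+\big(\rho\sigma s-(\sigma\mu)'\big)j.$$
The last coefficient equals $\rho\sigma\Delta R$. Hence
$$\eta'=-\lambda h+\rho\sigma\Delta(k-R)j. \tag{3.7}$$

*The identity.* Let $B=\mu/h_0$. Since $\operatorname{Re}(\lambda B|h|^2)=0$, equations (3.6) and (3.7) imply
$$\operatorname{Re}\big[\bar w(\mu\eta-\mu'j)'\big]=B\operatorname{Re}\big[\bar\eta\big(\eta'-\rho\sigma\Delta(k-R)j\big)\big].$$
Here $w\to0$ at infinity, $j,\eta=O(e^{-\gamma_1|y|})$, and all coefficients are $O(e^{\gamma|y|})$. We may therefore integrate by parts:
$$\int B'|\eta|^2+\frac{2\rho\sigma kp}\Omega|j|^2-\frac{2a\sigma R}{\Omega^2}\operatorname{Re}\bar\eta j=0.$$
Substitute $2\operatorname{Re}\bar\eta j=(|j|^2)'-2(k-1)\sigma\mu|j|^2$ and use (3.3). The result is
$$\int B'|\eta|^2+\frac{\rho\sigma}\Omega T|j|^2=0,\qquad T=2kp+\big((2k-\beta)q-b\big)R-q\,\mathcal DR. \tag{3.8}$$

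*The coefficients.* The definitions give
$$\mathcal D\beta=\beta(1-\tau),\qquad\mathcal Ds=\tau(n-s),\qquad\mathcal Db=1-s-(1-n\tau)b,$$
$$\mathcal Dq=2b-(2-N\tau)q,\qquad\mathcal D\varpi=1-b-(2-N\tau)\varpi,\qquad\mathcal D\Delta=d-(2-N\tau)\Delta.$$
It follows that
$$\Omega\Delta B'=-b+q(\beta+d/\Delta),$$
$$\mathcal Dd=n\tau+\beta-(\tau+\beta)s+(n-1)\beta\tau b,$$
$$\Delta\,\mathcal DS=\mathcal Dd+(2-N\tau-S)d+(1-\beta)(1-b)-\beta(1-\tau)\varpi,$$
$$T=-b(2k-1+\beta+S)+q\big[\beta(2k+\tau-\beta)+(2k-\beta)S-\mathcal DS\big].$$
Collecting terms with the last two relations in (3.3), we obtain $\Delta T=qT_1-bT_2+\beta(\tau-\beta)pq$, where
$$T_1=Sd+s(1+\theta)+(1-b)(1+k_0)+\beta\big(2kq-(3-\tau)b\big),$$
$$T_2=(2k-1+\beta)p+2(1-b)+d.$$
We claim that $B'\ge0$, and that $T>0$ for $y\neq0$.

*Case $b\le0$.* Here $q\le\Delta$ and $d\ge\beta b\ge b$. So $B'\ge0$, and $T_2\ge0$ by Lemma 3.4(3). Since $0\le(1-\beta)\varpi\le\Delta$, we have $Sd\ge\min(d,0)\ge\beta b$. Hence $T_1>0$.

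*Case $b>0$.* Here $d\ge s$. By Lemma 3.4(4),
$$2b\Delta\le sq+kq\varpi=q(s+1-b)\le2qs,$$
so $B'\ge0$. Next,
$$qT_1-bT_2=\big[qSd+sp-(2k-1)bp\big]+\big[sq\theta+(1-b)\big((1+k_0)q-2b\big)\big]+\beta q\big[2kq-(4-\tau)b\big].$$
The third bracket is nonnegative because $kq\ge2b$. The second is at least $(1-b)q(\theta+1+k_0-k)\ge0$. In the first, $qSd\ge qs^2/\Delta\ge2bps/\Delta$, while $s>bn\tau$ and $2k-1\le3-2\tau$. So the first bracket exceeds
$$bp\big[2s/\Delta-3+(n+2)\tau\big]\ge0.$$

This proves the claim, and (3.8) forces $j=0$. Then $w$ is constant, hence zero. So $u=0$ and $W=0$. ∎

### 3.6 Continuation in the Speed

Choose a compact interval containing $c_0$ and a speed in $(n,c_\star]$, and fix $\alpha$ small for this interval. By Sections 3.2–3.5, the only eigenvalue of $A_c$ on the imaginary axis is $0$, always with multiplicity two.

By Section 3.1 and continuity of Riesz projections, the total multiplicity of the spectrum in $\operatorname{Re}\lambda\ge0$ is then locally constant in $c$. By Theorem 3.2 it equals two. This proves Theorem 3.1. ∎

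## 4. Semigroup Decay

From now on assume (H1) or (H2). Let $A=A_{c_0}$, and let $\Pi$ be its Riesz projection at $0$.

Prüss's theorem [16] states that a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\operatorname{Re}\lambda\ge0$. The operator $A$ generates a semigroup, being a bounded perturbation of $c_0\partial_y$. By Theorem 3.1 and Section 3.1, the theorem applies on $\ker\Pi$. So for some $\kappa_0>0$,
$$\|e^{tA}(I-\Pi)u\|_{H^1_\alpha}\le Ke^{-4\kappa_0t}\|u\|_{H^1_\alpha}. \tag{4.1}$$

## 5. Preparation for Nonlinear Stability

### 5.1 Monotonicity

Let $c_2=(n+c_1)/2$ and
$$\mathcal E[\psi,X]=\tfrac12\int\big(1+\tanh\alpha(x-X)\big)\,\mathfrak e[\psi]\,dx.$$

**Lemma 5.1.** *Let $\alpha$ and $\delta_1$ be small. Let $\psi(t)\in\mathcal U$ solve (2.1), with $|\psi|\le\delta_1$ outside a set $I(t)$. If $\dot X\ge c_2$ and $\chi=\operatorname{sech}\alpha(x-X(t))$, then*
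$$\frac d{dt}\mathcal E[\psi,X]\le-K^{-1}\|\chi\psi\|_{H^1}^2+K\int_{I(t)}\chi^2.$$

*Proof.* By (2.2), the derivative equals $\frac\alpha2\int\chi^2(Qg+g-\psi-\dot X\mathfrak e)$.

The function $Q$ is bounded and solves $\phi^{-n}Q-(\phi^{-m}Q_x)_x=1-\phi^{-n}$. Testing with $\chi^2Q$ gives
$$\int\chi^2Q^2\le\big(n^2+O(\delta_1+\alpha^2)\big)\int\chi^2\psi^2+K\int_I\chi^2.$$
Outside $I$ we have $g=\psi-\frac n2\psi^2+O(\psi^3)$ and $G=\frac12\psi^2+O(\psi^3)$. Using $Qg\le Q^2/(2n)+ng^2/2$, we find
$$\int\chi^2(Qg+g-\psi)\le\big(\tfrac n2+O(\delta_1+\alpha^2)\big)\int\chi^2\psi^2+K\int_I\chi^2.$$
Since $c_2>n$, the lemma follows. ∎

Fix $\alpha<\gamma(c_0)/4$ small enough for Lemmas 2.1 and 5.1 and for (4.1).

### 5.2 Decomposition and Modulation Equations

Let $\zeta$ solve (2.1) with data $\psi(0)-\Psi_{c_0}$. It is global, with $\|\zeta(t)\|_{H^1}\le K\epsilon$. We seek $c(t)$ and $\xi(t)$, starting from $(c_0,0)$, such that
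$$\psi(y+\xi,t)=\Psi_c(y)+v,\qquad v=z+w,\qquad z(y,t)=\zeta(y+\xi,t),\qquad\Pi w=0.$$
In particular $w(0)=0$. We work on an interval $[0,t_*)$ where
$$|c-c_0|+\|v\|_{H^1}+\|w\|_{H^1_\alpha}<\delta. \tag{5.1}$$
Here $\epsilon\ll\delta\ll1$. Constants below do not depend on $\epsilon$, $\delta$ or $t_*$.

The difference $\psi-\zeta$ starts at $\Psi_{c_0}$ and solves a linear equation with generator $\int_0^1D\mathcal P(\zeta+t'(\psi-\zeta))\,dt'$. By Lemma 2.1 it is $C^1$ in time with values in $H^2_\alpha$.

The derivatives of $\Pi w$ with respect to $\xi$ and $c$ are $\Pi(\Psi_c'+w')$ and $-\Pi\partial_c\Psi_c$. The operator $c_0\Pi\partial_y=A\Pi-\Pi D\mathcal P(\Psi_{c_0})$ is bounded on $H^1_\alpha$. So under (5.1) these two vectors are close to a fixed basis of the range of $\Pi$. The implicit function theorem provides $C^1$ functions $c,\xi$ and continues them while (5.1) holds.

Since $\mathcal P(\Psi_c)=-c\Psi_c'$,
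$$w_t=\frac{\dot\xi}{c_0}Aw+(\dot\xi-c)\Psi_c'-\dot c\,\partial_c\Psi_c+\mathcal R, \tag{5.2}$$
$$\mathcal R=\big[\mathcal P(\Psi_c+z)-\mathcal P(\Psi_c)-\mathcal P(z)\big]+\Big[\mathcal P(\Psi_c+z+w)-\mathcal P(\Psi_c+z)-\frac{\dot\xi}{c_0}D\mathcal P(\Psi_{c_0})w\Big].$$
The first bracket is $\int_0^1\!\int_0^1D^2\mathcal P(t_1\Psi_c+t_2z)[\Psi_c,z]\,dt_1dt_2$. Apply Lemma 2.1 to it with weights $e^{\alpha y}\cosh\alpha y$ and $\operatorname{sech}\alpha y$. Apply the lemma to the second bracket with weights $e^{\alpha y}$ and $1$. This gives
$$\|\mathcal R\|_{H^1_\alpha}\le K\big(\|z\|_{\rm loc}+(\delta+|\dot\xi-c|)\|w\|_{H^1_\alpha}\big).$$
Applying $\Pi$ to (5.2), we obtain
$$|\dot c|+|\dot\xi-c|\le K\big(\|z\|_{\rm loc}+\delta\|w\|_{H^1_\alpha}\big). \tag{5.3}$$
In particular $\dot\xi\ge(c_0+c_1)/2$.

As in the time change of [10], the propagator of $(\dot\xi/c_0)A$ is $e^{(\xi(t)-\xi(t'))A/c_0}$. So (4.1), (5.3) and Gronwall's inequality give, for small $\delta$,
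$$\|w(t)\|_{H^1_\alpha}\le K\int_0^te^{-\kappa_0(t-t')}\|z(t')\|_{\rm loc}\,dt'. \tag{5.4}$$

### 5.3 A Lyapunov Bound

Estimate (5.3) is only linear in $z$, so we control the speed through
$$\mathcal J(t)=\mathcal N[\Psi_c]+\langle\mathcal N_c,v\rangle.$$
The equation for $v$ is
$$v_t=A_cv+(\dot\xi-c)(\Psi_c'+v')-\dot c\,\partial_c\Psi_c+\mathcal R_2,$$
where $\mathcal R_2=\mathcal P(\Psi_c+v)-\mathcal P(\Psi_c)-D\mathcal P(\Psi_c)v$. By (2.5), the linear terms in $\dot{\mathcal J}$ cancel:
$$\dot{\mathcal J}=\dot c\langle\partial_c\mathcal N_c,v\rangle+(\dot\xi-c)\langle\mathcal N_c,v'\rangle+\langle\mathcal N_c,\mathcal R_2\rangle.$$
Use (5.3), and Lemma 2.1 with both weights equal to $\operatorname{sech}\alpha y$. Then
$$|\dot{\mathcal J}|\le K\big(\|z\|_{\rm loc}^2+\|w\|_{H^1_\alpha}^2\big). \tag{5.5}$$
Taylor expansion of $G$ gives
$$\mathcal N[\psi]-\mathcal J=\tfrac12\|v\|_{H^1}^2+O\big(\|v\|_{\rm loc}^2+\|v\|_{H^1}^3\big). \tag{5.6}$$

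## 6. Proof of Main Results

### 6.1 A Priori Estimates

Lemma 5.1 for $\zeta$, with $X=\xi$ and $I$ empty, gives $\int_0^{t_*}\|z\|_{\rm loc}^2\le K\epsilon^2$. By (5.4), $\|w\|_{H^1_\alpha}$ is at most $K\epsilon$ in both $L^\infty(0,t_*)$ and $L^2(0,t_*)$. By (5.5), $|\mathcal J(t)-\mathcal J(0)|\le K\epsilon^2$.

Since $\partial_c\mathcal N[\Psi_c]\neq0$ and $\|v\|_{\rm loc}\le K\epsilon$, it follows that $|c-c_0|\le K\epsilon$. Since $\mathcal N[\psi]$ is conserved, (5.6) at times $0$ and $t$ gives $\|v\|_{H^1}\le K\epsilon$.

The left side of (5.1) is therefore at most $K\epsilon<\delta/2$. By continuity, the solution, the decomposition and these bounds extend to all $t\ge0$.

### 6.2 Convergence

*Parts (a) and (c).* Fix $t$ and $D\ge0$. Apply Lemma 5.1 to $\zeta$ along the line $X(t')=\xi(t)+D+c_2(t'-t)$. Since $\xi(t)\ge c_1t$,
$$\mathcal E[\zeta(t),\xi(t)+D]\le\mathcal E[\zeta(0),(c_1-c_2)t+D]. \tag{6.1}$$
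For $D=0$ and small $\kappa$, the right side is at most $K\Theta(t)^2$. Lemma 5.1 with $X=\xi$ then gives $\int_t^\infty\|z\|_{\rm loc}^2\le K\Theta(t)^2$.

Split the integral in (5.4) at $t/2$ and decrease $\kappa$. This gives
$$\|w(t)\|_{H^1_\alpha}^2+\int_t^\infty\|w\|_{H^1_\alpha}^2\le K\Theta(t)^2.$$
By (5.5), $\mathcal J$ has a limit, and $|\mathcal N[\Psi_{c(t)}]-\mathcal J(\infty)|\le K\Theta(t)$. Hence $c(t)$ has a limit $c_\infty$, with $|c(t)-c_\infty|\le K\Theta(t)$. Also $\|z\|^2_{H^1(y>-D)}\le Ke^{2\alpha D}\mathcal E[\zeta,\xi]$. With (5.3) and Section 6.1, this proves (a) and (c).

*Part (d).* Multiply (6.1) by $e^{2\alpha D}$ and let $D\to\infty$. By monotone convergence,
$$\|z(t)\|_{H^1_\alpha}\le Ke^{-\alpha(c_1-c_2)t}\|v_0\|_{H^1_\alpha}.$$
The function $\Theta$ now decays exponentially as well. The bounds above, and integration of $\dot\xi-c_\infty$, give (d).

*Part (b).* Fix $D$ large. For large $t$, let $X(t')=c_1t+c_2(t'-t)$. The gap $\xi-X$ increases at a rate bounded above and below. It equals $D$ at a time $t_0<t$, and $t_0\to\infty$ as $t\to\infty$.

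Apply Lemma 5.1 to $\psi$ on $[t_0,t]$, with $I$ an interval of fixed length centered at $\xi$:
$$\mathcal E[\psi(t),c_1t]\le\mathcal E[\psi(t_0),\xi(t_0)-D]+Ke^{-2\alpha D}.$$
By (a) and (c), the right side is at most $\mathcal N[\Psi_{c_\infty}]+Ke^{-2\alpha D}+o(1)$. Since $\|v\|_{\rm loc}\to0$, the left side equals
$$\mathcal N[\Psi_{c_\infty}]+\mathcal E[v(t),c_1t-\xi(t)]+o(1).$$
As $D$ is arbitrary, $\mathcal E[v(t),c_1t-\xi(t)]\to0$. This proves (b). ∎

## 7. Summary and Discussion

For $n\ge2$ and $0\le m\le1$, every solitary wave of speed $c>n$ is stable in the energy space. This covers the conduit equation and the case $(n,m)=(3,0)$. Convergence in (b) is asserted only on $x>c_1t$, since radiation and slower solitary waves may persist behind the main wave.

Sections 4–6 use only the conclusion of Theorem 3.1, so they apply at any other parameters where that conclusion is verified. We have not treated large waves with exponents outside (H1), or the multidimensional equation.

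## Appendix A. Inequalities for the Wave Profile

We prove Lemma 3.4. In this appendix,
$$\nu=n-1,\qquad z=\nu\tau,\qquad L=-\mathcal D\log r=n\tau+k_0-1,\qquad\delta=z-L=1-\tau-k_0.$$
Note that $k_0=nr/\Phi$, $\ \delta=(1-nr)/\Phi\ge0$ and $\mathcal DL=(1+L)\delta$. We also use the monotone l'Hôpital rule: if $U_1(1)=U_2(1)=0$, $U_2$ is strictly increasing and $dU_1/dU_2$ is monotone, then $U_1/U_2$ is monotone in the same sense.

### A.1 Part (3)

With $t=\Omega/(\Phi+1)$, we have $2^n/(r(\Phi+1)^\nu)=((1+t)^n-(1-t)^n)/t$. This is nondecreasing, since the numerator is convex and vanishes at $0$. Thus
$$L\ge\frac z{2-\tau},\qquad\text{and so}\qquad\delta\le L,\qquad k_0\ge1-\tfrac{n+1}2\tau. \tag{A.1}$$

The ratio $(1-\Phi^{-n})\Phi^{-m}/(1-\Phi^{-2})$ is nonincreasing. So $k$ is at most its value for $(n,m)=(2,0)$, which is $2-\tau$.

The function
$$\frac{\sigma F_2}\Omega=\int_0^1\big(1-(1+t\Omega)^{-n}\big)\Big(\frac\Phi{1+t\Omega}\Big)^mdt$$
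increases, so $k\ge1-\beta$.

By (A.1), $2L-z-\beta\ge-2\tau(1-\tau)/(2-\tau)$. Therefore
$$\frac{\mathcal D(\theta F_2)}{F_2}=k(2L-z-\beta)+(N+1)\tau(1-\tau)\ge(N-1)\tau(1-\tau),$$
and $\theta\ge0$. The bound $k-1-k_0\le\theta/2$ follows from (A.1).

### A.2 Parts (1) and (4)

With $(\cdot)_i$ the rising factorial, define
$$q_\infty=\frac{2\sigma F_1}{\rho\Omega^2}=2\int_0^1\frac{t\,dt}{(1-(1-t)\tau)^N}=\sum_{i\ge0}\frac{(N)_i}{(3)_i}\tau^i,$$
$$p_\infty=q_\infty-1,\qquad p_*=\frac{\bar r}r-1=\frac{kq_\infty}2-1>0.$$
Let $\vartheta=1/(c\bar r)\in(0,1]$. Then
$$\begin{gathered}q=q_\infty-2\varpi=(1-\vartheta)q_\infty,\qquad p=(1-\vartheta)p_\infty+\vartheta p_*,\\ s-1=(1-\vartheta)(n\tau-1)+\vartheta(L+k_0p_*).\end{gathered} \tag{A.2}$$
The endpoint $\vartheta=0$ corresponds to infinite speed, and $\vartheta=1$ to the crest.

The ratios $(N+i)/(3+i)$ of consecutive coefficients in the series lie in $[m,n/2]$. Hence
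$$\beta q_\infty\le p_\infty\le\tfrac12n\tau q_\infty. \tag{A.3}$$
With (A.2), this gives part (1).

Now let $b>0$. We have $kq=kq_\infty-2(1-b)\ge2b$, and $s\ge(1-b)(1+L)\ge1-b$. Since $k\le2$,
$$p\le p_\infty,\qquad\Delta\le p_\infty+\tfrac12(1-b).$$
Therefore $bp/q=bp/(b+p)\le p_\infty/q_\infty\le n\tau/2\le s/2$.

For the last inequality of (4) we may assume $(n+2)\tau<3$. The coefficient ratios are at most $(n+2)/3$. Comparison with a geometric series gives $(3-(n+2)\tau)p_\infty\le N\tau\le\frac32n\tau$. With (A.1),
$$2s-(3-(n+2)\tau)\Delta\ge\tfrac12n\tau+\tfrac12(1-b)(1-n\tau)\ge0.$$

### A.3 Part (2)

At fixed $\Phi$, the two factors on the right of (2) are positive and affine in $\vartheta$. Their geometric mean is concave, and $(s-1)_+$ is convex. It suffices to check $\vartheta=0$ and $\vartheta=1$.

*Infinite speed.* Let $v=n\tau-1$, which we may assume nonnegative. Since $\sigma(1-\tau)\le1$,
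$$(\mathcal D+2-N\tau)\big(p_\infty-\tfrac14\sigma v^2\big)\ge(1+v)\big(1-\tfrac v2\big)+\tfrac14(v-1)\sigma v^2.$$
For $v\ge1$ the right side is at least $1+\frac14v(v-1)(v-2)>0$. For $v\le1$ it is at least $1-v^2/2>0$, because $\sigma(1-v)\le2$. Integrating from $v=0$ gives $p_\infty\ge\sigma v^2/4$. By (A.3), the right side of (2) is at least
$$\tfrac12p_\infty(p_\infty+11)>\tfrac{16}3p_\infty\ge\tfrac43\sigma v^2.$$

*The crest.* We must show
$$\sigma(L+k_0p_*)^2<\tfrac98p_*(p_*+6). \tag{A.4}$$

**Step 1.** We claim that $\Phi^\nu-1\ge\frac12\nu^2(2\Phi-3+\Phi^{-2})$. Let $x=\log\Phi$. If $x\ge2$, then $\Phi^\nu-1\ge\nu^2\Omega$, because $(e^t-1)/t^2$ increases for $t\ge2$. This suffices.

For $x\le2$, the function
$$\frac{2e^x-3+e^{-2x}}{x^2}=\int_0^1(1-t)(2e^{tx}+4e^{-2tx})\,dt$$
is convex and at most $3$ at both endpoints, hence at most $3$. On the other hand, using $t^2\ge4t-4$ and $t^3\ge12t-16$ for $t>0$,
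$$\frac{e^t-1}{t^2}\ge\frac1t+\frac12+\frac t6+\frac{t^2}{24}+\frac{t^3}{120}\ge\frac15+\frac1t+\frac{13t}{30}>\frac32.$$
Taking $t=\nu x$ proves the claim.

Integrating the claim gives $(\Phi^n-1)/n-\Omega\ge\nu^2\Omega^3/(2\Phi)$. The left side equals $\Omega\delta/k_0$. It also equals $\nu\Phi^n\int_1^\Phi(t-1)t^{-n-1}dt$, which is at most $\nu\Phi^nF_1$. Hence
$$k_0\Phi z^2\le2\delta,\qquad q_\infty\ge\sigma z. \tag{A.5}$$

**Step 2.** Let $Y=\sigma zL$ and $p_1=(1+Y/4)^{2/3}-1$, so that $p_1<Y/6$. We claim $p_*>p_1$. This holds near $\Phi=1$, where $p_*=\nu\tau/6+O(\tau^2)$ and $p_1=O(\tau^2)$.

At a first point of equality, (A.5) gives
$$\mathcal D\log(1+p_*)=L-\frac{2p_*}{q_\infty}>\tfrac23L.$$
On the other hand, using $\sigma\le\Phi$,
$$\mathcal D\log(1+p_1)\le\frac23\,\frac{zL}{4(1-\tau)+zL}\Big(1+\frac{(1+L)\delta}L\Big)\le\tfrac23L.$$
The last inequality is equivalent to $(L-\delta)(L(1-z)-\delta)\le4k_0L$. This is clear if $z\ge1$. If $z<1$, it follows from $L(1-z)\le1-\tau=\delta+k_0$. The two derivative bounds are incompatible at a first point of equality, which proves the claim.

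**Step 3.** By (A.5), $k_0p_1\le\delta/3$. Since $\delta\le L$,
$$\sigma(L+k_0p_1)^2\le\sigma L(L+\delta)=Y.$$
Writing $1+p_1=(1+t)^2$ with $t>0$,
$$9p_1(p_1+6)-8Y=t(12-6t+4t^2+9t^3)>0.$$
So (A.4) holds with $p_1$ in place of $p_*$. The function $p\mapsto\sqrt{9p(p+6)/8}$ has slope greater than $1$, while $\sqrt\sigma k_0\le nr\le1$. Since $p_*>p_1$, (A.4) follows. ∎

## Appendix B. Monotonicity of the Invariant

We show that $\partial_c\mathcal N[\Psi_c]>0$ under (H1). The gradient term is
$$\int\tfrac12a^2\,dy=\int_0^{\Psi(0)}\sqrt{2F_1-2F_2/c}\;d\Psi,$$
and its derivative in $c$ is $c^{-2}\int_0^\infty F_2\,dy>0$.

For the other term, change variables from $y$ to $\bar r$:
$$\int G\,dy=\sqrt2\int_0^{1/n-1/c}\Lambda\big|_{\bar r=1/c+t}\,\frac{dt}{\sqrt t},\qquad\Lambda=\frac{\sqrt{F_2}}{1-\rho}\cdot\frac G{F_2}\cdot\frac{F_2^2}{F_1-rF_2}.$$
Since $\bar r$ decreases with $\Phi$, it suffices to show that each factor of $\Lambda$ is nondecreasing in $\Phi$. We apply the monotone l'Hôpital rule.

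For the first factor, $dF_2/d\big((1-\rho)^2\big)=\Phi^{n+1-m}/(2n)$ increases.

For the second, $dG/dF_2=\sigma g/(1-\rho)$, and $dg/d(1-\rho)=\Phi^{1-m}/n$ is nondecreasing.

For the third,
$$2\,\frac{d(F_1-rF_2)}{d(F_2^2)}=\frac{\Phi^{m-1}}{1-\rho}\cdot r^2\Phi^{n-1}\cdot\frac{n\tau-1+\rho}{\tau^2}.$$
The first factor on the right decreases. The second is nonincreasing by (A.1). The third equals $n(n-1)\int_0^1(1-t)(1-t\tau)^{n-2}dt$, which is also nonincreasing. ∎
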